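\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newcommand{\V}{\mathcal V}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{prp}[thr]{Proposition}
\theoremstyle{remark}\newtheorem{rmk}[thr]{Remark}

\title{A short proof of the Clemens--Schmid exact sequence\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chiarellotto and Tsuzuki on the $p$-adic Clemens--Schmid sequence of a semistable family over a curve over a finite field. The weight-monodromy theorem is replaced by squaring a cohomology class and counting dimensions.
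\end{abstract}

\section{Introduction}

Let $X$ be a K\"ahler manifold, proper and semistable of relative dimension $n$ over a disk, with special fiber $X_0$. The Clemens--Schmid exact sequence \cite{cle}
$$
\cdots\to H^m(X_0)\to H^m_{\lim}\xrightarrow{N}H^m_{\lim}\to H_{2n-m}(X_0)\to H^{m+2}(X_0)\to\cdots
$$
describes the kernel and the cokernel of the monodromy $N$ in terms of $X_0$. It is spliced from two exact sequences which meet in the cohomology of $X\setminus X_0$. Its exactness is not formal, and is usually deduced from the equality of the weight and monodromy filtrations on $H^m_{\lim}$.

\medskip

Chiarellotto and Tsuzuki \cite{ct14} proved a $p$-adic analogue. Let $k$ be a finite field of characteristic $p$, let $\V=W(k)$ and $K=\V[1/p]$, and let
$$f:X\to C$$
be a proper flat morphism from a smooth $k$-variety of dimension $n+1$ to a smooth curve. Assume that the fiber $X_s$ at a point $s\in C(k)$ is a reduced normal crossing divisor, not necessarily strict, and that $f$ is smooth outside $X_s$. This divisor defines a log-structure on $X$, and hence on $X_s$. Write $\V^\times$ for $\V$ with the log-structure $1\mapsto0$. The limit cohomology is the log-crystalline cohomology of $X_s$ over $\V^\times$, tensored with $K$. We denote it by $H^m(X_s/\V^\times)$. It carries the monodromy operator $N$ of Hyodo and Kato.

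\begin{thr}[Chiarellotto--Tsuzuki]\label{main}
There is a long exact sequence, compatible with Frobenius,
\begin{multline}\label{CS}
\cdots\to H^m_\rig(X_s)\xrightarrow{\gamma}H^m(X_s/\V^\times)\xrightarrow{N}H^m(X_s/\V^\times)(-1)\\
\xrightarrow{\delta}H^{m+2}_{X_s,\rig}(X)\xrightarrow{\alpha}H^{m+2}_\rig(X_s)\to\cdots,
\end{multline}
in which $\alpha$ forgets the support and restricts to $X_s$.
\end{thr}

As in \cite{ct14}, the maps come from two exact sequences which meet in the log-convergent cohomology of $X_s$ over $\V$, the base now having the trivial log-structure:
\begin{gather}
\cdots\to H^m_{X_s,\rig}(X)\xrightarrow{\alpha}H^m_\rig(X_s)\xrightarrow{a}H^m(X_s/\V)\xrightarrow{b}H^{m+1}_{X_s,\rig}(X)\to\cdots,\label{supp}\\
\cdots\xrightarrow{\varepsilon}H^m(X_s/\V)\xrightarrow{\rho}H^m(X_s/\V^\times)\xrightarrow{N}H^m(X_s/\V^\times)(-1)\xrightarrow{\varepsilon}\cdots.\label{wang}
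\end{gather}
One puts $\gamma=\rho a$ and $\delta=b\varepsilon$. Then \eqref{CS} is exact as soon as $\Ker b$ and $\Ker\rho$ are complementary subspaces of $H^*(X_s/\V)$.

We prove that they are complementary in two steps. First, they span. A class of degree $m$ and weight less than $m+1$ lies in $\Ker b$. If a class $x$ of degree $m$ has weight at least $m+1$, the weight of its external square is so large that the square extends to a class on $X\times_CX$ which vanishes on all the smooth fibers. This forces $\rho(x)\otimes\rho(x)=0$, so $x\in\Ker\rho$. Second, each of the two subspaces has half the dimension of $H^*(X_s/\V)$.

The proof in \cite{ct14} rests instead on Crew's weight-monodromy theorem, \cite{crew} 10.8. To apply it, that paper constructs and compares several Gauss--Manin connections and uses Christol's transfer theorem. It also builds global exact embedding systems on the way to \eqref{supp}. None of this is needed here. The later motivic construction of Binda, Gallauer and Vezzani \cite{bgv}, surveyed in \cite{bv}, is more general, but it too derives exactness from weight-monodromy, known in equal characteristic by \cite{crew} and \cite{lp}. Virk's short sheaf-theoretic derivation \cite{virk} also starts from the equality of the two filtrations. Our only estimate on weights is the Weil bound for proper varieties, with constant coefficients. We use no result of \cite{ct14}.

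Several ideas are borrowed. Improving a weight estimate by taking tensor powers is the method of Rankin and Deligne, \cite{de} 1.8, and it underlies Crew's theorem. Here it is applied once, directly on the fiber square. Comparing weights across \eqref{supp} and \eqref{wang} goes back to \cite{cle} and \cite{de} 3.6. The dimension count is the ``half lives, half dies'' principle of topology. Smaller debts are recorded where they occur.

In section 2 we state the foundational results that we use. Section 3 proves that a class which vanishes on the smooth fibers vanishes in the limit cohomology. Section 4 constructs \eqref{supp} and \eqref{wang}, each by one local calculation. Section 5 proves the exactness of \eqref{CS}.

\section{Notation and foundations}

Until section 5, $k$ may be any perfect field of characteristic $p$. Schemes are separated and of finite type over $k$, formal schemes are $p$-adic, and log-structures are fine and defined on the \'etale site. We denote a log-scheme by one letter $T$, and write $\underline T$ for its underlying scheme with the trivial log-structure. Subschemes and \'etale $T$-schemes carry the induced log-structure. Rigid cohomology always refers to underlying schemes. The mapping fiber of a map of complexes is written $[A\to B]$.

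Shrinking $C$ around $s$ does not change \eqref{CS}. So we assume that $C$ is affine and connected, with an \'etale map $t:C\to\mathbb A^1$ such that $t^{-1}(0)=s$. Let $\mathscr C=\Spf A$ be the lift of $C$ which is \'etale over $\Spf\V[t]^\wedge$, and let $\sigma$ be its Frobenius lift with $\sigma(t)=t^p$. We give $C$ and $\mathscr C$ the log-structure $1\mapsto t$, so that the locus $t=0$ in $\mathscr C$ is $\V^\times$.

\'Etale locally near $X_s$, there are \'etale coordinates $x_0,\dots,x_n$ on $X$ with $t=x_0\cdots x_r$. Hence $f$ is log-smooth and of Cartier type (\cite{ka} 4.8). These properties are stable under base change and composition, so $X\times_CX\to C$ has them too.

$$\ast\ \ast\ \ast$$

\noindent{\bf (I) Log-convergent cohomology} (\cite{sh02} Chap.~2; \cite{sh08} \S2, especially 2.34 and 2.36). Let $S$ be a formal log-scheme over $\V$ and $T$ a log-scheme over $S\otimes k$. We write $\RG(T/S)$ and $H^*(T/S)$ for the log-convergent cohomology. It satisfies \'etale descent, and $H^*(T/S)$ is a graded $K$-algebra, contravariant in the pair $(T,S)$.

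Given a closed immersion $T\to P$ with $P$ log-smooth over $S$, this cohomology is computed, functorially, by the logarithmic de Rham complex $\omega^\bullet_{P/S}$ on the log-tube of $T$. If the immersion is exact, the log-tube is the usual tube $\tube T_P$. If $T$ is log-smooth over $S\otimes k$, the natural map to the de Rham complex of the PD-envelope identifies $\RG(T/S)$ with log-crystalline cohomology tensored with $K$.

\medskip
\noindent{\bf (II) Log-crystalline cohomology.} Let $Z\to C$ be proper, log-smooth and of Cartier type. Then $\RG(Z/\mathscr C)$ is a perfect complex of $A[1/p]$-modules whose formation commutes with derived base change (\cite{ka} 6.10; \cite{sh08} 1.16, 1.19). Frobenius induces isomorphisms $\sigma^*H^i(Z/\mathscr C)\cong H^i(Z/\mathscr C)$ (\cite{hk} 2.24). The K\"unneth map
$$H^*(Z_s/\V^\times)\otimes_KH^*(Z_s/\V^\times)\to H^*((Z\times_CZ)_s/\V^\times)$$
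is bijective (\cite{ka} 6.12).

\medskip
\noindent{\bf (III) Tubes} (\cite{be96} 1.1.14, 1.3.5; \cite{ls} Chaps.~2--3). A finite open or closed covering of a scheme gives an admissible covering of its tube. Let $D\subset T\subset P$ be closed immersions of schemes $D,T$ in a formal scheme $P$. A strict neighborhood of $\tube{T\setminus D}_P$ is an open $G\subset\tube T_P$ such that $G$ and $\tube D_P$ cover $\tube T_P$ admissibly. Suppose that $P\to P'$ is \'etale around $T\setminus D$, and that $T\to P'$ is again a closed immersion. The strong fibration theorem says that $P\to P'$ induces an isomorphism between strict neighborhoods of the two tubes of $T\setminus D$.

\medskip
\noindent{\bf (IV) Shiho's comparison theorem.} For $U$ open in a scheme $T$, let $\RG_\rig(U,T)$ be the cohomology of the overconvergent de Rham complex $j_U^\dagger\Omega^\bullet$ on the tube of $T$. It equals $\RG_\rig(U)$ if $T$ is proper, and $\RG(T/\V)$ if $U=T$. There is a natural isomorphism
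$$\RG(X/\V)\cong\RG_\rig(X\setminus X_s,X),$$
compatible with Frobenius and with the maps from $\RG(\underline X/\V)=\RG_\rig(X,X)$. For a strict divisor this is \cite{sh02} 2.4.4. The isomorphism is induced by the maps $\omega^\bullet\to j^\dagger\omega^\bullet\leftarrow j^\dagger\Omega^\bullet$, where the first two complexes live on the log-tube and the third on the usual tube. These maps are functorial in the embedding, so the general case follows by \'etale descent (\cite{ct03} 9.1.1).

\section{Relative cohomology}

We need only one fact about cohomology in a family. The argument by lengths in its proof is taken from \cite{ct14} \S3.

\begin{prp}\label{spec}
Let $Z\to C$ be proper, log-smooth and of Cartier type, and let $z\in H^i(Z/\V)$. If $z$ vanishes in $H^i(Z_c/\V)$ for every closed point $c\ne s$, then $z$ vanishes in $H^i(Z_s/\V^\times)$.
\end{prp}

\begin{proof}
By (II), $E=H^i(Z/\mathscr C)$ is a finitely generated module over the Dedekind domain $R=A[1/p]$. Let $e\in E$ be the image of $z$.

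For $c\ne s$, lift $A\to k(c)$ to a surjection of $\V$-algebras $A\to W(k(c))$, and let $\mathfrak m_c\subset R$ be the corresponding maximal ideal. By base change and the universal coefficient sequence, $E/\mathfrak m_cE$ injects into $H^i(Z_c/W(k(c)))$. Hence $e\in\mathfrak m_cE$. This holds for infinitely many distinct maximal ideals, so $e$ is a torsion element.

The map $\sigma$ induces an endomorphism of the discrete valuation ring $R_{(t)}$ which sends $t$ to $t^p$. Pulling back by it multiplies the length of the torsion submodule of $E_{(t)}$ by $p$. Since $\sigma^*E\cong E$, that length is zero. Therefore $e$ vanishes in $E_{(t)}$, and so in $E/tE$. The map $E\to H^i(Z_s/\V^\times)$ factors through $E/tE$, which proves the claim.
\end{proof}

\section{Construction of the sequence}

For a closed subscheme $D$ of a log-scheme $T$, put
$$\RG(T\bmod D)=[\RG(T/\V)\to\RG(D/\V)].$$
The next lemma says that this complex does not see a log-structure supported on $D$. We use it twice: for \eqref{supp}, and again in section 5. The way the fibration theorem enters follows \cite{sh02} \S2.4.

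\begin{lmm}\label{exc}
If the log-structure of $T$ is trivial on $T\setminus D$, then the natural map
$$\RG(\underline T\bmod\underline D)\to\RG(T\bmod D)$$
is an isomorphism.
\end{lmm}

\begin{proof}
By \'etale descent we may assume that $T$ is affine and has a chart by a fine monoid $Q_0$. Choose a surjection $\mathbb N^r\to Q_0$, and let $Q$ be the inverse image of $Q_0$ under $\mathbb Z^r\to Q_0^{\rm gp}$. Then $Q$ is again a fine chart, and $\mathbb N^r\subset Q\subset\mathbb Z^r$. Choose also generators $y_1,\dots,y_l$ of the $k$-algebra $\mathcal O(T)$. We obtain maps
$$T\to P=\Spf\V[Q][y_1,\dots,y_l]^\wedge\to P'=\Spf\V[\mathbb N^r][y_1,\dots,y_l]^\wedge.$$
Give $P$ the log-structure defined by $Q$, and $P'$ the trivial one. Then $T\to P$ is an exact closed immersion in a log-smooth formal scheme, and $\underline T\to P'$ is a closed immersion in a smooth one.

Let $g$ be the monomial $(1,\dots,1)\in\mathbb N^r$. It is invertible on $T\setminus D$, and $P\to P'$ is an isomorphism where $g$ is invertible. By (III), $P\to P'$ identifies strict neighborhoods $G$ and $G'$ of the two tubes of $T\setminus D$. Shrink them so that $|g|\ge|p|$ on both. Then $\omega^\bullet_{P/\V}$ restricts to $\Omega^\bullet_G$. By (I), and Mayer--Vietoris for the admissible covering $\{G,\tube D_P\}$,
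$$\RG(T\bmod D)\cong[\RG(G,\Omega^\bullet)\to\RG(G\cap\tube D_P,\Omega^\bullet)].$$
The same formula with $G'$ and $P'$ computes $\RG(\underline T\bmod\underline D)$, and the isomorphism $G\cong G'$ identifies the two.
\end{proof}

\begin{prp}\label{psupp}
There is an exact sequence \eqref{supp}, compatible with Frobenius, in which $a$ is the pullback along $X_s\to\underline X_s$.
\end{prp}

\begin{proof}
Put $U=X\setminus X_s$ and choose a compactification $\overline X$ of $X$. Being proper, $X_s$ is closed in $\overline X$. By definition, $\RG_{X_s,\rig}(X)$ is the cohomology of $[j_X^\dagger\Omega^\bullet\to j_U^\dagger\Omega^\bullet]$ on the tube of $\overline X$. This complex is acyclic on the tube of $\overline X\setminus X_s$. Mayer--Vietoris for the open covering $\{X,\overline X\setminus X_s\}$ therefore gives the first isomorphism below, as in \cite{ct14} \S4. The second is (IV), and the third is Lemma \ref{exc} for $X_s\subset X$:
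\begin{align*}
\RG_{X_s,\rig}(X)&\cong[\RG_\rig(X,X)\to\RG_\rig(U,X)]\\
&\cong[\RG(\underline X/\V)\to\RG(X/\V)]\\
&\cong[\RG(\underline X_s/\V)\to\RG(X_s/\V)].
\end{align*}
Since $X_s$ is proper, $\RG(\underline X_s/\V)=\RG_\rig(X_s)$, and the long exact sequence of the last mapping fiber is \eqref{supp}. Each isomorphism is induced by pullback and restriction maps. So they commute with Frobenius, and $\alpha$ is the map described in Theorem \ref{main}.
\end{proof}

$$\ast\ \ast\ \ast$$

For the second sequence we use the usual homotopy of the logarithmic Poincar\'e lemma on the tubes of the strata of $X_s$. Similar reductions to the strata appear in \cite{gk}.

\begin{prp}\label{pwang}
There is an exact sequence \eqref{wang}, compatible with Frobenius, in which $\rho$ is induced by $\V^\times\to\V$ and $N$ is the operator of Hyodo and Kato.
\end{prp}

\begin{proof}
Call an affine \'etale $X$-scheme \emph{standard} if it is equipped with \'etale coordinates $x_0,\dots,x_n$ such that $t=x_0\cdots x_r$ for some $r\ge0$. It lifts to a formal scheme \'etale over $\Spf\V[x_0,\dots,x_n]^\wedge$. With the log-structure defined by $x_0,\dots,x_r$, this \emph{standard lift} is log-smooth over $\mathscr C$ through $t=x_0\cdots x_r$. It has the Frobenius lift $x_i\mapsto x_i^p$.

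Cover $X_s$ by finitely many standard schemes. Let $X_0$ be their disjoint union and $P_0$ that of their lifts. Let $X_\bullet$ and $P_\bullet$ be the \v Cech nerves of $X_0\to X$ and $P_0\to\mathscr C$. On the log-tube of $X_{\bullet,s}$ in $P_\bullet$, put $\omega=\omega^\bullet_{P_\bullet/\V}$ and $\bar\omega=\omega^\bullet_{P_\bullet/\mathscr C}/t$. By (I), these complexes compute $\RG(X_s/\V)$ and $\RG(X_s/\V^\times)$. There is an exact sequence
\begin{equation}\label{ses}
0\to\bar\omega[-1]\xrightarrow{\frac{dt}t\wedge}\omega/t\omega\to\bar\omega\to0.
\end{equation}
Hyodo and Kato obtain $N$ as the connecting map of the same sequence formed on PD-envelopes (\cite{hk} 3.6). The comparison map of (I) maps \eqref{ses} to their sequence, and it is an isomorphism on the cohomology of the outer terms. So the connecting map of \eqref{ses} is $N$. Frobenius multiplies $dt/t$ by $p$, which gives the twist $(-1)$.

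It remains to show that $\omega\to\omega/t\omega$ is an isomorphism on cohomology. We may check this at each simplicial level $j$. The cohomology of $\omega$ is independent of the embedding of $X_{j,s}$ over $\mathscr C$ by (I), and that of $\omega/t\omega$ by (I) and \eqref{ses}; one compares two embeddings through their product. As $X_j$ is a disjoint union of standard schemes, we may therefore replace $P_j$ by a standard lift $P$.

The tube is now $\{|t|<1\}\subset P_K$, and we must show that $t\omega$ has no cohomology on it. By (III), it is admissibly covered by the sets $\{|x_i|<1\}$ for $0\le i\le r$. So it suffices to treat their intersections
$$V_I=\{|x_i|<1\text{ for all }i\in I\},\qquad\varnothing\ne I\subset\{0,\dots,r\}.$$
Put $B=\mathcal O(P)/(x_i)_{i\in I}$. Since the coordinates are \'etale, they identify the completion of $\mathcal O(P)$ along $(x_i)_{i\in I}$ with $B[[x_i:i\in I]]$. Thus $V_I$ is the product of an affinoid and an open unit polydisk. It is quasi-Stein, so we may compute with global sections. Its functions are the series $\sum_{\nu\in\mathbb N^I}b_\nu x^\nu$, with $b_\nu\in B[1/p]$, which converge on the open polydisk.

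Fix $i\in I$ and let $\theta=x_i\,\partial/\partial x_i$. Contraction with $\theta$ preserves $t\omega$, so the Lie derivative $d\iota_\theta+\iota_\theta d$ is homotopic to zero on $t\omega$. It kills the basic forms $dx_h/x_h$ $(h\le r)$ and $dx_h$ $(h>r)$, and it acts on their coefficients by
$$t\sum b_\nu x^\nu\longmapsto t\sum(1+\nu_i)\,b_\nu x^\nu.$$
This operator is bijective, because division by $1+\nu_i$ preserves convergence on the open polydisk. Hence $\Gamma(V_I,t\omega)$ is acyclic.
\end{proof}

The sequence \eqref{CS} is now defined, with $\gamma=\rho a$ and $\delta=b\varepsilon$, and it is compatible with Frobenius.

\section{Exactness of the sequence}

Let $k$ be finite with $q$ elements. The $q$-th power Frobenius of a log-scheme $T$ induces a $K$-algebra endomorphism $F$ of $H^*(T/\V)$, functorial in $T$. We fix an embedding $K\to\mathbb C$ and extend scalars to $\mathbb C$ in all cohomology groups, without changing notation. This affects neither exactness nor Proposition \ref{spec}. The \emph{weight} of an eigenvalue $\lambda$ of $F$ is $2\log_q|\lambda|$. We use two classical facts about rigid cohomology.

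\medskip
\noindent{\bf (V) The Weil bound.} If $T$ is a proper $k$-scheme, then $H^*_\rig(T)$ is finite dimensional, and $H^i_\rig(T)$ has weights $\le i$ (\cite{cl} 2.2, which rests on \cite{km}).

\medskip
\noindent{\bf (VI) Poincar\'e duality.} There are Frobenius-equivariant isomorphisms
$$H^i_{X_s,\rig}(X)\cong H^{2n+2-i}_\rig(X_s)^\vee(-n-1)$$
(\cite{be97}; \cite{ch} \S2). In particular $H^i_{X_s,\rig}(X)$ has weights $\ge i$.

\begin{prp}\label{square}
Let $x\in H^m(X_s/\V)$ be a generalized eigenvector of $F$ whose eigenvalue $\lambda$ has weight $\ge m+1$. Then $\rho(x)=0$.
\end{prp}

\begin{proof}
Let $Z=X\times_CX$, and put
$$y=p_1^*x\cup p_2^*x\in H^{2m}(Z_s/\V),\qquad u=F-\lambda^2.$$
Then $u^ey=0$ for some $e\ge1$, and $\lambda^2$ has weight $\ge2m+2$.

Choose any compactification $\overline Z$ of the scheme underlying $Z$. The fiber $Z_s$ is closed in $\overline Z$, and the log-structure of $Z$ is trivial outside $Z_s$. Extend it to $\overline Z$ by the trivial log-structure on $\overline Z\setminus Z_s$. By Lemma \ref{exc} there are exact sequences
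$$H^{i-1}_\rig(Z_s)\to H^i(\overline Z\bmod Z_s)\to H^i_\rig(\overline Z).$$
By (V), the middle term is finite dimensional with weights $\le i$. Hence $u$ is bijective on the two outer terms of the exact sequence
$$H^{2m}(\overline Z\bmod Z_s)\to H^{2m}(\overline Z/\V)\to H^{2m}(Z_s/\V)\to H^{2m+1}(\overline Z\bmod Z_s).$$
Bijectivity on the last term shows that $y$ lifts to some $z\in H^{2m}(\overline Z/\V)$. Then $u^ez$ is the image of an element $w$ of the first term. Subtracting from $z$ the image of $u^{-e}w$, we may assume that $u^ez=0$.

For a closed point $c\ne s$ of $C$, the fiber $Z_c$ is a proper $k$-scheme with trivial log-structure. By (V), $u$ is bijective on $H^{2m}(Z_c/\V)=H^{2m}_\rig(Z_c)$, so $z$ vanishes there. Proposition \ref{spec}, applied to $z|_Z$, shows that $z$ vanishes in $H^{2m}(Z_s/\V^\times)$. But its image in that group is $p_1^*\rho(x)\cup p_2^*\rho(x)$. By the K\"unneth formula $\rho(x)\otimes\rho(x)=0$, and so $\rho(x)=0$.
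\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take direct sums over all degrees. The space $L=H^*(X_s/\V)$ is finite dimensional by \eqref{supp}. Consider its graded subspaces
$$L'=\im a=\Ker b,\qquad L''=\im\varepsilon=\Ker\rho.$$
A generalized eigenvector in $H^m(X_s/\V)$ of weight $<m+1$ lies in $L'$, because $H^{m+1}_{X_s,\rig}(X)$ has weights $\ge m+1$. One of weight $\ge m+1$ lies in $L''$ by Proposition \ref{square}. Thus $L'+L''=L$.

The sequences \eqref{supp} and \eqref{wang} give isomorphisms of vector spaces
$$L'\cong\Coker\alpha,\quad L/L'\cong\Ker\alpha,\qquad L''\cong\Coker N,\quad L/L''\cong\Ker N.$$
The source and the target of $N$ have the same dimension. By (VI), so do those of $\alpha$. Each of the two maps therefore has kernel and cokernel of equal dimension. Hence $\dim L'=\dim L''=\frac12\dim L$, and
$$L=L'\oplus L''.$$

It follows that $\rho$ is injective on $L'$ with $\rho(L')=\rho(L)$, and that $b$ is injective on $L''$ with $b(L'')=b(L)$. Consequently
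\begin{align*}
\Ker\gamma&=\Ker a=\im\alpha,&\im\gamma&=\im\rho=\Ker N,\\
\Ker\delta&=\Ker\varepsilon=\im N,&\im\delta&=\im b=\Ker\alpha.
\end{align*}
These four equalities are the exactness of \eqref{CS}.
\end{proof}

\begin{rmk}
By the theorem, the kernel of $N$ on $H^m(X_s/\V^\times)$ has weights $\le m$, and its cokernel in $H^m(X_s/\V^\times)(-1)$ has weights $\ge m+2$. These are the estimates that \cite{ct14} takes from Crew's theorem. Here they are consequences of exactness.
\end{rmk}

\end{document}
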